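\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\corr}{corr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\boldsymbol{\Delta}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\begin{document}

\title[Feynman-Kac for the fractional PAM: a short proof]{Feynman-Kac representation for the fractional parabolic Anderson model: a short proof and the exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns the lattice equation
\[
\frac{\partial}{\partial t}u(t,x)=\kappa\Lap u(t,x)+u(t,x)\frac{\partial}{\partial t}W(t,x),\qquad x\in\Z^d,\ t\ge0,
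\]
in which the $W(\cdot,x)$ are independent fractional Brownian motions of Hurst parameter $H$. Kalbasi and Mountford stated that, for bounded initial data and every $H\in(0,1)$, the Feynman-Kac formula is a mild solution, the Stratonovich integral being the $\cL^2$ limit obtained from symmetric difference quotients of $W$. We give a short proof for $H>1/6$, using an integrating factor and one Gaussian covariance estimate. No larger range is possible: for $H\le1/6$ we show that the limit does not exist, so that the statement is false. We also prove two modified forms of the statement which hold for every $H\in(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The parabolic Anderson model (PAM) is the heat equation with a random potential $V$,
\[
\frac{\partial}{\partial t}u(t,x)=\kappa\Lap u(t,x)+V(t,x)\,u(t,x),\qquad x\in\Z^d,\ t\ge0 .
\]
Here $\kappa>0$ and $\Lap f(x)=\frac1{2d}\sum_{|y-x|=1}(f(y)-f(x))$. It describes the mean density of particles that diffuse and branch in a random medium; see \cite{CM,GK} for background.

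We take for $V$ the time derivative of a family $\{W(\cdot,x)\}_{x\in\Z^d}$ of independent fractional Brownian motions (fBM) of Hurst parameter $H\in(0,1)$. Given a bounded initial condition $u_o$, the mild form of the equation is
\begin{equation}\label{e:mild}
u(t,x)-u_o(x)=\kappa\int_0^t\Lap u(s,x)\,\dd s+\int_0^tu(s,x)\,W(\dd s,x).
\end{equation}
The last term is a Stratonovich integral, namely the $\cL^2$ limit of $\int_0^tu(s,x)\dot W_\eps(s,x)\,\dd s$ as $\eps\downarrow0$, where
\begin{equation}\label{e:Weps}
\dot W_\eps(s,x):=\frac{W(s+\eps,x)-W(s-\eps,x)}{2\eps}.
\end{equation}

The candidate solution is the Feynman-Kac formula
\begin{equation}\label{e:FK}
u(t,x):=\E^x\bigl[u_o(X(t))\,e^{G_t}\bigr],\qquad G_t:=\int_0^tW\bigl(\dd s,X(t-s)\bigr).
\end{equation}
The expectation $\E^x$ is over a simple random walk $X$ of jump rate $\kappa$ which starts from $x$ and is independent of $W$. If $X(t-\cdot)$ jumps at the times $t_1<\dots<t_N$ and equals $x_i$ on $(t_i,t_{i+1})$, where $t_0=0$ and $t_{N+1}=t$, then $G_t$ means
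\begin{equation}\label{e:G}
G_t=\sum_{i=0}^N\bigl(W(t_{i+1},x_i)-W(t_i,x_i)\bigr).
\end{equation}
Note that $x_N=x$ and that $N$ is Poisson with mean $\kappa t$.

For $H=1/2$, Carmona and Molchanov \cite{CM} showed that \eqref{e:FK} solves \eqref{e:mild}. Fractional versions on $\R^d$ were studied in \cite{HNS,HLN,CHKN}. The main theorem of Kalbasi and Mountford \cite{KM} asserts that \eqref{e:FK} solves \eqref{e:mild} for every $H\in(0,1)$. Their argument follows \cite{HLN}. It proves that the solutions of the regularized equations converge in a Malliavin--Sobolev norm, which involves a study of clusters of jumps of the walk, and it then estimates a divergence term and a trace term.

We prove this assertion for $H>1/6$ without any of these tools. We do not prove it for $H\le1/6$, because \emph{it is false in that range for every $u_o\not\equiv0$}: we show that the Stratonovich integral does not exist. The gap is in Section~6 of \cite{KM} (arXiv version), where
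\[
\int_0^t\!\!\int_0^t\bigl|\E\bigl[\dot W_\eps(s,x)\dot W_\eps(r,x)\bigr]\bigr|\,\dd s\,\dd r
\]
is identified with the same integral without the absolute value. For $H<1/2$ the latter stays bounded, while the former is of order $\eps^{2H-1}$. We also show that the whole range $H\in(0,1)$ is recovered if the integrand is regularized together with the noise, or if \eqref{e:Weps} is replaced by a suitable non-Gaussian approximation.

The proof for $H>1/6$ has two ingredients. Conditioning on the first jump of the walk shows that $e^{-W(t,x)}u(t,x)$ is continuously differentiable in $t$. After an integration by parts, all that remains is the chain rule $\int_0^te^B\,\dd B=e^{B(t)}-1$ for a single fBM $B$, and this follows from a direct second moment computation.

Several of the ideas come from earlier work. The integrating factor is the linear case of the transformation of Doss \cite{Doss} and Sussmann \cite{Sussmann}; see \cite{Nourdin} for scalar equations driven by fBM. The threshold $1/6$ for the chain rule of the symmetric integral of Russo and Vallois \cite{RV} was found by Gradinaru, Nourdin, Russo and Vallois \cite{GNRV} and by Cheridito and Nualart \cite{CN}. From this literature (see also \cite{RViens}) we take the idea of writing the error as an odd variation weighted at the midpoint, and the insight that the obstruction comes from the third Wiener chaos. None of the results of these papers is assumed. The moment bound in Lemma~\ref{l:moments} is from \cite{KM}, and we include its short proof.

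Section~\ref{s:prelim} recalls elementary Gaussian facts. Section~\ref{s:setting} states the theorem and reduces it to the chain rule. Section~\ref{s:rate} proves the chain rule, and Section~\ref{s:conv} completes the proof for $H>1/6$. The last two sections are not needed for that proof: Section~\ref{s:div} disproves the assertion for $H\le1/6$, and Section~\ref{s:all} proves the two versions valid for all $H$.

\section{Preliminaries}\label{s:prelim}

As in \cite{KM}, each $W(\cdot,x)$ is a continuous centered Gaussian process on $\R$ with covariance $\frac12(|t|^{2H}+|s|^{2H}-|t-s|^{2H})$. Its increments are stationary. For $H\le1/2$, increments over non-overlapping intervals are non-positively correlated.

The symbols $\E$, $\var$, $\cov$ and $\|\cdot\|_p$ refer to $W$ only, the walk being held fixed. We fix $T>0$ and $x\in\Z^d$, write $B:=W(\cdot,x)$, and take $0<\eps\le1$. Constants $C$ do not depend on $\eps$, on the times in $[0,T]$, on the site, or on the path of the walk.

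We need two standard facts on centered jointly Gaussian variables. The first is the Cameron--Martin shift: for a scalar $G$, a vector $\zeta$ and a measurable $f$ of at most exponential growth,
\begin{equation}\label{e:shift}
\E\bigl[e^Gf(\zeta)\bigr]=\E\bigl[e^G\bigr]\;\E f\bigl(\zeta+\cov(G,\zeta)\bigr).
\end{equation}
The second is Gebelein's inequality \cite{Gebelein}: for scalars $\zeta,\eta$ with $f(\zeta),g(\eta)\in\cL^2$,
\begin{equation}\label{e:geb}
\bigl|\cov\bigl(f(\zeta),g(\eta)\bigr)\bigr|\le|\corr(\zeta,\eta)|\;\|f(\zeta)\|_2\,\|g(\eta)\|_2 .
\end{equation}
It follows by expanding in the Hermite polynomials $h_k$, since for unit variances $\E[h_j(\zeta)h_k(\eta)]=\delta_{jk}\,k!\corr(\zeta,\eta)^k$.

Finally, put
\[
\xi_s:=B(s+\eps)-B(s),\qquad b(z):=\tfrac12\bigl(|z+1|^{2H}-|z|^{2H}\bigr),\qquad \rho(z):=b(z)-b(z-1).
\]
Then $\dot W_\eps(s,x)=(\xi_s+\xi_{s-\eps})/(2\eps)$, and the covariance function of $B$ gives
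\begin{equation}\label{e:cov}
\cov\bigl(\xi_s,B(r)\bigr)=\eps^{2H}\Bigl[b\Bigl(\frac s\eps\Bigr)-b\Bigl(\frac{s-r}\eps\Bigr)\Bigr],\qquad
\cov(\xi_s,\xi_r)=\eps^{2H}\rho\Bigl(\frac{s-r}\eps\Bigr).
\end{equation}
By the mean value theorem,
\begin{equation}\label{e:decay}
|b(z)|\le C(1+|z|)^{2H-1},\qquad|\rho(z)|\le C(1+|z|)^{2H-2}.
\end{equation}
In particular, for $H<1/2$ the function $b$ vanishes at infinity and $\rho$ is integrable.

\section{Setting}\label{s:setting}

From now on $u$ denotes the field \eqref{e:FK}. Set
\[
I_\eps(t):=\int_0^tu(s,x)\dot W_\eps(s,x)\,\dd s,\qquad
S(t):=u(t,x)-u_o(x)-\kappa\int_0^t\Lap u(s,x)\,\dd s .
\]

\begin{dfn}[as in \cite{KM}]
The Stratonovich integral $\int_0^tu(s,x)\,W(\dd s,x)$ is said to exist if $I_\eps(t)$ converges in $\cL^2$ as $\eps\downarrow0$, and it is then equal to the limit.
\end{dfn}

Thus \eqref{e:mild} says that $I_\eps(t)\to S(t)$ in $\cL^2$.

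\begin{thm}\label{t:main}
Let $d\ge1$ and $\kappa>0$, let $u_o:\Z^d\to\R$ be bounded, and let $x\in\Z^d$ and $T>0$. All limits are taken as $\eps\downarrow0$.
\begin{enumerate}
\item[(a)] If $H>1/6$, then $\sup_{t\le T}\|I_\eps(t)-S(t)\|_2\to0$. Hence the Stratonovich integral exists and $u$ solves \eqref{e:mild}.
\item[(b)] If $H\le1/6$ and $u_o(x)\ne0$, then there is no $t>0$ for which $I_\eps(t)$ converges in $\cL^2$.
\item[(c)] Let $H\in(0,1)$, and define $u_\eps$ by \eqref{e:FK} with $\dot W_\eps(s,\cdot)\,\dd s$ in place of $W(\dd s,\cdot)$. Then $\partial_tu_\eps=\kappa\Lap u_\eps+u_\eps\dot W_\eps$, and in $\cL^2$, uniformly in $t\le T$,
\[
u_\eps(t,x)\to u(t,x),\qquad\int_0^tu_\eps(s,x)\dot W_\eps(s,x)\,\dd s\to S(t).
\]
\item[(d)] Let $H\in(0,1)$. There are processes $\widetilde W_\eps(\cdot,x)$ with absolutely continuous paths, built from $W(\cdot,x)$ alone and converging to it locally uniformly almost surely, such that $\int_0^tu(s,x)\,\widetilde W_\eps(\dd s,x)\to S(t)$ in $\cL^2$, uniformly in $t\le T$.
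\end{enumerate}
\end{thm}

The rest of this section applies to every $H\in(0,1)$.

\begin{lem}\label{l:moments}
For all $p\ge1$ and $k\ge0$, the quantities $\E^x\bigl[(N+1)^k\|e^{G_t}\|_p\bigr]$ and $\|u(t,x)\|_p$ are bounded uniformly in $(t,x)\in[0,T]\times\Z^d$.
\end{lem}

\begin{proof}
If $H\le1/2$, the terms of \eqref{e:G} are non-positively correlated, so $\var G_t\le\sum_i(t_{i+1}-t_i)^{2H}$. If $H>1/2$, the Cauchy--Schwarz inequality gives $\var G_t\le(N+1)\sum_i(t_{i+1}-t_i)^{2H}$. In both cases $\var G_t\le(N+1)T^{2H}$, so that $\|e^{G_t}\|_p\le\exp\bigl(\frac p2(N+1)T^{2H}\bigr)$. The Poisson variable $N$ has all exponential moments, which gives the first bound. The second follows by Minkowski's inequality.
\end{proof}

\begin{lem}\label{l:factor}
Almost surely, $u(\cdot,y)$ is continuous for every $y$, and $v(t):=e^{-B(t)}u(t,x)$ is continuously differentiable, with
\[
v(0)=u_o(x),\qquad v'(t)=\kappa\,e^{-B(t)}\Lap u(t,x).
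\]
For every $p\ge1$, the norms $\|v(t)\|_p$ and $\|v'(t)\|_p$ are bounded on $[0,T]$.
\end{lem}

\begin{proof}
By linearity we may assume $u_o\ge0$. With probability $e^{-\kappa t}$ the walk does not jump before time $t$, and then $G_t=B(t)$. Otherwise it first jumps at a time $t-s$, with density $\kappa e^{-\kappa(t-s)}$, to a uniformly chosen neighbour $y$. In that case $G_t$ is $B(t)-B(s)$ plus the variable $G_s$ of the walk restarted from $y$. So for every realization of $W$ we have, in $[0,\infty]$,
\[
e^{\kappa t}v(t)=u_o(x)+\frac\kappa{2d}\sum_{|y-x|=1}\int_0^te^{\kappa s-B(s)}u(s,y)\,\dd s .
\]
By Lemma~\ref{l:moments}, almost surely all the $u(\cdot,y)$ are locally integrable. Hence $u(\cdot,x)$ is finite and continuous. This holds at every site, so the integrands are continuous, and differentiation gives the formula for $v'$. The moment bounds follow from Lemma~\ref{l:moments} and H\"older's inequality.
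\end{proof}

For a locally integrable function $w$, regarded as an approximate derivative of $B$, let
\[
R^w(t):=\int_0^te^{B(s)}w(s)\,\dd s-\bigl(e^{B(t)}-1\bigr)
\]
be the error in the chain rule. The function $A:=e^B+R^w$ is absolutely continuous, with $A(0)=1$ and $vA'=u(\cdot,x)\,w$. Integrating by parts and using $v'e^B=\kappa\Lap u(\cdot,x)$, we obtain
\begin{equation}\label{e:key}
\int_0^tu(s,x)w(s)\,\dd s-S(t)=v(t)R^w(t)-\int_0^tv'(s)R^w(s)\,\dd s .
\end{equation}
We write $R_\eps$ for $R^w$ when $w=\dot W_\eps(\cdot,x)$. Part (a) is thereby reduced to an estimate of $R_\eps$, which involves one fBM and no random walk.

\section{Approximation rate}\label{s:rate}

\begin{prop}\label{p:rate}
For every $H\in(0,1)$ and $t\in[0,T]$,
\[
\|R_\eps(t)\|_2\le C\bigl(\eps^H+\eps^{3H-1/2}\bigr).
\]
\end{prop}

\begin{proof}
\textbf{Step I: The trapezoidal rule.} With error terms measured in $\cL^2$,
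\begin{align*}
\int_0^te^{B(s)}\,\frac{\xi_s+\xi_{s-\eps}}{2\eps}\,\dd s
&=\frac1\eps\int_0^t\frac{e^{B(s)}+e^{B(s+\eps)}}2\,\xi_s\,\dd s+O(\eps^H),\\
e^{B(t)}-1&=\frac1\eps\int_0^t\bigl(e^{B(s+\eps)}-e^{B(s)}\bigr)\,\dd s+O(\eps^H).
\end{align*}
For the first line, shift $s$ by $\eps$ in the term containing $\xi_{s-\eps}$. This changes the domain of integration by two intervals of length $\eps$, on which $\|e^{B(s+\eps)}\xi_s\|_2\le C\eps^H$. In the second line, the integral equals $\int_0^\eps(e^{B(t+\theta)}-e^{B(\theta)})\,\dd\theta$, and $\|e^{B(r+\theta)}-e^{B(r)}\|_2\le C\theta^H$ for $r\in\{0,t\}$.

Subtracting the two lines gives $R_\eps(t)=\eps^{-1}J+O(\eps^H)$, where
\[
J:=\int_0^te^{m_s}\psi(\xi_s)\,\dd s,\qquad m_s:=\frac{B(s)+B(s+\eps)}2,\qquad\psi(z):=z\cosh\frac z2-2\sinh\frac z2 .
\]
Since $\psi'(z)=\frac z2\sinh\frac z2$, we have $|\psi'(z)|\le z^2e^{|z|}$ and $|\psi(z)|\le|z|^3e^{|z|}$. Since $\psi$ is odd, $\E\psi(\xi_s)=0$. As $\xi_s$ has variance $\eps^{2H}$, it follows that for deterministic $\mu=O(\eps^H)$,
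\begin{equation}\label{e:psi}
\|\psi(\xi_s+\mu)\|_4\le C\eps^{3H},\qquad|\E\psi(\xi_s+\mu)|\le C\eps^{2H}|\mu| .
\end{equation}
If $H\ge1/2$, the first bound yields $\eps^{-1}\|J\|_2\le C\eps^{3H-1}\le C\eps^H$, and we are done.

\smallskip
\textbf{Step II: The second moment for $H<1/2$.} For $s,r\in[0,t]$ put $z:=(s-r)/\eps$ and $\mu_{s,r}:=\cov(\xi_s,m_s+m_r)$. From \eqref{e:cov} and $b(0)+b(-1)=0$ we get
\[
\mu_{s,r}=\eps^{2H}\bigl[2b(s/\eps)-\tfrac12b(z)-\tfrac12b(z-1)\bigr].
\]
So \eqref{e:decay} gives both
\[
|\mu_{s,r}|\le C\eps^{2H}\qquad\text{and}\qquad|\mu_{s,r}|\le C\eps\bigl(s^{2H-1}+|s-r|^{2H-1}\bigr).
\]
By \eqref{e:shift},
\[
\E J^2=\int_0^t\!\!\int_0^t\E\bigl[e^{m_s+m_r}\bigr]\;\E\bigl[\psi(\xi_s+\mu_{s,r})\,\psi(\xi_r+\mu_{r,s})\bigr]\,\dd s\,\dd r .
\]
The first expectation is bounded. The second is a product of means plus a covariance. By \eqref{e:psi}, the product of means is at most $C\eps^{4H}|\mu_{s,r}\mu_{r,s}|\le C\eps^{6H}|\mu_{s,r}|$. By \eqref{e:geb} and \eqref{e:psi}, the covariance is at most $C\eps^{6H}|\rho(z)|$. Since $\rho$ is integrable,
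\[
\E J^2\le C\eps^{6H}\int_0^T\!\!\int_0^T\Bigl(|\mu_{s,r}|+\Bigl|\rho\Bigl(\frac{s-r}\eps\Bigr)\Bigr|\Bigr)\dd s\,\dd r\le C\eps^{6H+1}.
\]
Hence $\eps^{-1}\|J\|_2\le C\eps^{3H-1/2}$.
\end{proof}

\section{Convergence of $I_\eps$ for $H>1/6$}\label{s:conv}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Proposition~\ref{p:rate} gives $\|R_\eps(t)\|_2\le C\eps^\gamma$ with $\gamma:=\min\{H,3H-\frac12\}>0$. The definition of $R_\eps$ gives the crude bound $\|R_\eps(t)\|_4\le C/\eps$. For $0<\alpha<1$ define $p>2$ by $\frac1p=\frac{1-\alpha}2+\frac\alpha4$. By H\"older's inequality,
\[
\sup_{t\le T}\|R_\eps(t)\|_p\le C\eps^{\gamma(1-\alpha)-\alpha},
\]
and we fix $\alpha$ so small that the exponent is positive. Since $v$ and $v'$ have bounded moments of all orders, \eqref{e:key} and H\"older's inequality now give
\[
\sup_{t\le T}\|I_\eps(t)-S(t)\|_2\le C\sup_{t\le T}\|R_\eps(t)\|_p\longrightarrow0 .\qedhere
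\]
\end{proof}

\section{Divergence of $I_\eps$ for $H\le1/6$}\label{s:div}

We test $I_\eps(t)$ against a normalized cubic variation of $B$. For $0<\tau\le t\le T$ let
\[
Z_\eps:=\eps^{-1/2}\int_0^\tau h_3\bigl(\eps^{-H}\xi_r\bigr)\,\dd r,\qquad h_3(z)=z^3-3z .
\]

\begin{prop}\label{p:test}
Let $H\le1/6$. Then $Z_\eps$ is bounded in $\cL^2$ and tends weakly to $0$. Moreover $c_H:=\int_\R\rho(z)^3\,\dd z$ is positive, and
\begin{equation}\label{e:test}
\lim_{\eps\downarrow0}\eps^{1/2-3H}\,\E\bigl[I_\eps(t)Z_\eps\bigr]=\frac{c_H}2\int_0^\tau\E u(s,x)\,\dd s .
\end{equation}
\end{prop}

\begin{proof}
Let $G,Y,\eta$ be centered and jointly Gaussian, with $\var\eta=1$, and put $a:=\cov(G,\eta)$. From \eqref{e:shift} and $h_3(\eta+a)=h_3(\eta)+3ah_2(\eta)+3a^2\eta+a^3$ we get
\begin{align}
\E\bigl[e^Gh_3(\eta)\bigr]&=\E[e^G]\,a^3,\label{e:h1}\\
\E\bigl[e^G\,Y\,h_3(\eta)\bigr]&=\E[e^G]\,\bigl(3a^2\cov(Y,\eta)+a^3\cov(G,Y)\bigr).\label{e:h2}
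\end{align}
Note also that $b\in L^3(\R)$, by \eqref{e:decay}.

\smallskip
\textbf{Step I: Weak convergence of $Z_\eps$.} We have
\[
\E Z_\eps^2=\frac6\eps\int_0^\tau\!\!\int_0^\tau\rho\Bigl(\frac{s-r}\eps\Bigr)^3\dd s\,\dd r\le C .
\]
Let $G$ be a fixed finite linear combination of values of $W$. Then \eqref{e:cov} gives $\int_0^\tau|\cov(G,\xi_r)|^3\,\dd r=O(\eps^{6H+1})$, so $\E[e^GZ_\eps]=O(\eps^{3H+1/2})$ by \eqref{e:h1}. These variables $e^G$ span a dense subspace of the square integrable functionals of $W$ \cite[Lemma~1.1.2]{Nualart}. Hence $Z_\eps\to0$ weakly.

\smallskip
\textbf{Step II: The constant $c_H$.} By the spectral representation of fBM, $\rho(z)=\int_\R e^{i\lambda z}f(\lambda)\,\dd\lambda$, where $f(\lambda)$ is a positive multiple of $(1-\cos\lambda)|\lambda|^{-1-2H}$. Parseval's identity gives $c_H=2\pi\int_\R(f*f)f>0$. Expanding $(b(z)-b(z-1))^3$ and translating the variable, we also find
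\begin{equation}\label{e:cH}
\begin{split}
c_H&=3\int_\R b(z)^2\bigl(b(z+1)-b(z-1)\bigr)\,\dd z\\
&=3\int_\R b(z)^2\bigl(\rho(z)+\rho(z+1)\bigr)\,\dd z .
\end{split}
\end{equation}

\smallskip
\textbf{Step III: Proof of \eqref{e:test}.} By Fubini's theorem,
\begin{equation}\label{e:fubini}
\E\bigl[I_\eps(t)Z_\eps\bigr]=\int_0^t\E^x\Bigl[u_o(X(s))\;\E\bigl[e^{G_s}\dot W_\eps(s,x)Z_\eps\bigr]\Bigr]\dd s .
\end{equation}
Fix $s\in(0,t)\setminus\{\tau\}$ and a path of the walk, and write $G_s$ as in \eqref{e:G}, now with $t_{N+1}=s$. By \eqref{e:cov}, the function $\beta_\eps(z):=\eps^{-2H}\cov(G_s,\xi_{s+\eps z})$ is
\[
\beta_\eps(z)=\sum_{i:\,x_i=x}\Bigl[b\Bigl(z+\frac{s-t_i}\eps\Bigr)-b\Bigl(z+\frac{s-t_{i+1}}\eps\Bigr)\Bigr].
\]
Its norms in $L^\infty(\R)$ and $L^3(\R)$ are at most $C(N+1)$. Since $x_N=x$, the sum contains the term $-b(z)$. All the other shifts tend to infinity, so $\beta_\eps\to-b$ pointwise.

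Apply \eqref{e:h2} with $G=G_s$, $Y=\dot W_\eps(s,x)$ and $\eta=\eps^{-H}\xi_{s+\eps z}$. Here $a=\eps^H\beta_\eps(z)$ and
\[
\cov(Y,\eta)=\tfrac12\eps^{H-1}\bigl(\rho(z)+\rho(z+1)\bigr),\qquad
\cov(G,Y)=\tfrac12\eps^{2H-1}\bigl(\beta_\eps(0)+\beta_\eps(-1)\bigr).
\]
Substituting $r=s+\eps z$ in the definition of $Z_\eps$, we obtain
\[
\eps^{1/2-3H}\,\E\bigl[e^{G_s}\dot W_\eps(s,x)Z_\eps\bigr]=\tfrac12\,\E[e^{G_s}]\,Q_\eps,
\]
where
\[
Q_\eps:=\int_{-s/\eps}^{(\tau-s)/\eps}\Bigl[3\beta_\eps(z)^2\bigl(\rho(z)+\rho(z+1)\bigr)+\eps^{2H}\bigl(\beta_\eps(0)+\beta_\eps(-1)\bigr)\beta_\eps(z)^3\Bigr]\dd z .
\]
The second term contributes at most $C(N+1)^4\eps^{2H}$ in absolute value. The first is dominated by the integrable function $C(N+1)^2(|\rho(z)|+|\rho(z+1)|)$. Thus $|Q_\eps|\le C(N+1)^4$, and $Q_\eps\to c_H\mathbf 1_{\{s<\tau\}}$ by \eqref{e:cH}. Lemma~\ref{l:moments} now justifies dominated convergence in \eqref{e:fubini}, after multiplication by $\eps^{1/2-3H}$, and \eqref{e:test} follows.
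\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Let $t>0$ and take $T=t$. By Lemmas~\ref{l:moments} and~\ref{l:factor}, $\E u(s,x)\to u_o(x)\ne0$ as $s\downarrow0$. So we can choose $\tau\le t$ for which the limit in \eqref{e:test} is non-zero. Then for some $c>0$ and all small $\eps$,
\[
\bigl|\E[I_\eps(t)Z_\eps]\bigr|\ge c\,\eps^{3H-1/2}\ge c .
\]
If $I_\eps(t)$ had a limit $I$ in $\cL^2$, then $\E[I_\eps(t)Z_\eps]=\E[(I_\eps(t)-I)Z_\eps]+\E[IZ_\eps]$ would tend to $0$, because $Z_\eps$ is bounded and tends weakly to $0$. This is a contradiction.
\end{proof}

For $H<1/6$ the same inequality shows that $\|I_\eps(t)\|_2\to\infty$.

\section{Convergence of the modified schemes for all $H$}\label{s:all}

The convergence $u_\eps\to u$ is also proved in Section~5 of \cite{KM}. Here Jensen's inequality takes the place of the analysis of clusters of jumps.

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
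The exponent in the definition of $u_\eps$ is
\[
G_t^\eps:=\int_0^t\dot W_\eps\bigl(s,X(t-s)\bigr)\dd s
=\frac1{2\eps}\int_{-\eps}^\eps\sum_{i=0}^N\bigl(W(t_{i+1}+\theta,x_i)-W(t_i+\theta,x_i)\bigr)\dd\theta .
\]
For each $\theta$ the sum has the law of $G_t$, by stationarity of the increments, and its $\cL^4$ distance from $G_t$ is at most $C(N+1)\eps^H$. Jensen's inequality therefore gives $\|e^{G_t^\eps}\|_4\le\|e^{G_t}\|_4$ and $\|G_t^\eps-G_t\|_4\le C(N+1)\eps^H$. Using $|e^a-e^{a'}|\le(e^a+e^{a'})|a-a'|$ and Lemma~\ref{l:moments}, we get
\[
\|u_\eps(t,x)-u(t,x)\|_2\le C\eps^H\,\E^x\bigl[(N+1)\|e^{G_t}\|_4\bigr]\le C\eps^H
\]
uniformly on $[0,T]\times\Z^d$. In particular the $u_\eps(\cdot,y)$ are almost surely locally integrable. So the first-jump argument of Lemma~\ref{l:factor} applies with the $C^1$ paths $\int_0^\cdot\dot W_\eps(s,y)\,\dd s$ in place of $W(\cdot,y)$, and it gives $\partial_tu_\eps=\kappa\Lap u_\eps+u_\eps\dot W_\eps$. Hence
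\[
\int_0^tu_\eps(s,x)\dot W_\eps(s,x)\,\dd s=u_\eps(t,x)-u_o(x)-\kappa\int_0^t\Lap u_\eps(s,x)\,\dd s,
\]
and the right-hand side is within $C\eps^H$ of $S(t)$ in $\cL^2$.
\end{proof}

For the last part we interpolate $B$ so that the chain rule for the exponential is exact on a grid. The construction is nonlinear in $B$ and is tailored to the present equation. Riemann sums with specially chosen intermediate points were used for a similar purpose by Bender \cite{Bender}.

\begin{proof}[Proof of Theorem~\ref{t:main}(d)]
Let $K=[a,a+\eps]$ with $a\in\{0,\eps,2\eps,\dots\}$. Almost surely $\xi_a\ne0$, and then $q:=(e^{B(a+\eps)}-e^{B(a)})/\xi_a$ lies strictly between $\min_Ke^B$ and $\max_Ke^B$. Let $\phi_\lambda$ be the probability density on $K$ proportional to $e^{\lambda B}$. As $\lambda$ runs over $\R$, the mean $\int_Ke^B\phi_\lambda$ increases strictly and continuously from this minimum to this maximum, so it equals $q$ for exactly one $\lambda$. With that $\lambda$, put $w:=\xi_a\phi_\lambda$ on $K$ (and $w:=0$ if $\xi_a=0$). Define $\widetilde W_\eps(t,x):=\int_0^tw(s)\,\dd s$.

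By construction, $\widetilde W_\eps(\cdot,x)-B$ and $R^w$ vanish at all grid points. Let $M:=\max_{[0,T+1]}|B|$, and let $\omega(\eps)\le2M$ be the modulus of continuity of $B$ on $[0,T+1]$. Since $\int_K|w|=|\xi_a|$, for $t\le T$ we have
\[
|\widetilde W_\eps(t,x)-B(t)|\le2\omega(\eps),\qquad|R^w(t)|\le2e^M\omega(\eps).
\]
By Fernique's theorem $M$ has all exponential moments, so $\|e^M\omega(\eps)\|_4\to0$ by dominated convergence. The claim follows from \eqref{e:key} and Lemma~\ref{l:factor}.
\end{proof}

\end{document}
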